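\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\coker}{coker}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}

\title[Chow cohomology of affine toric varieties]{A direct computation of the Chow cohomology of affine toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edidin and Richey proved that the Chow cohomology ring and the
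operational $K$-theory ring of an affine toric variety are both
$\ZZ$. We derive their theorem directly from the definitions, using
one explicit rational map. The proof works over any field and applies
to every open neighborhood of the distinguished point.
\end{abstract}

\maketitle

\section{Introduction}

A Chow cohomology class on a singular variety $X$ is a system of
operators on the Chow groups of all schemes over $X$. For toric
varieties these classes can often be described concretely. Fulton and
Sturmfels \cite{FuSt:97} did this for complete toric varieties using
Minkowski weights, and Payne \cite{Pay:06} did it equivariantly using
piecewise polynomials. For an affine toric variety $X$, Edidin and
Richey \cite{EdRi:19} found that $A^*_{\op}(X)=\ZZ$. They also found
that $\op K^0(X)=\ZZ$, where $\op K^0$ is the operational $K$-theory
of Anderson and Payne \cite{AnPa:15}.

This paper gives a direct proof of these two results, Theorems
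\ref{thm.chow} and \ref{thm.k}, with integer coefficients and for
cones of any dimension. Once the operational ring is defined, the one
theorem of intersection theory needed for Theorem \ref{thm.chow} is
that proper pushforward preserves rational equivalence.

There are two earlier proofs. The original one \cite{EdRi:19} obtains
the vanishing over $\QQ$ from a star subdivision, Kimura's exact
sequence \cite{Kim:92}, and an injectivity theorem for good moduli
spaces \cite{EdSa:17}. It then excludes torsion by decomposing a toric
resolution into cells.

The second proof, also by Edidin and Richey \cite{EdRi:20}, is much
shorter and is the closest to ours. It has four steps.
\begin{enumerate}
\item Flat pullback $A_*(Y)\to A_{*+1}(Y\times\A^1)$ is an isomorphism
  \cite[Theorem 3.3]{Ful:98}.
\item Consequently the functor $A^*_{\op}$ is $\A^1$-homotopy invariant.
\item A cone theorem for homotopy invariant functors gives
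  $A^*_{\op}(X)=A^*_{\op}(T_0)$, where $T_0$ is the torus factor of $X$.
\item Poincar\'e duality \cite[Corollary 17.4]{Ful:98} identifies
  $A^*_{\op}(T_0)$ with the Chow ring of $T_0$, which is $\ZZ$ because
  $T_0$ is open in an affine space.
\end{enumerate}
For $K$-theory, homotopy invariance and Poincar\'e duality are quoted
from \cite{AnPa:15}.

We keep the scaling map behind step (3), but use none of these four
statements and none of their $K$-theoretic analogues. Our argument
also covers every open neighborhood of the distinguished point of $X$
(Theorem \ref{thm.open}), although such a neighborhood need not be
affine or stable under scaling.

\subsection{Outline of the proof}
We write down a rational map $H\colon X\times\A^1\to X$ which is
regular near $t=0$ and $t=1$, constant at $t=0$, and the identity at
$t=1$. Given a variety $V$ over $X$, it induces a morphism $W\to X$
from an open set $W\subset V\times\A^1$ containing both of these
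fibers. If $c$ is a Chow cohomology class of positive degree, then the
class $c\cap[W]$ has fiber $c\cap[V]$ at $t=1$ and fiber $0$ at $t=0$.
A cycle representing $c\cap[W]$ is therefore itself a rational
equivalence between $c\cap[V]$ and $0$. For $K$-theory, cycles are
replaced by coherent sheaves.

\subsection{Acknowledgments}
The map $H$ combines two known constructions. For a full-dimensional
cone it is the usual contraction of a graded ring, which was applied
to this problem in \cite{EdRi:20}. On the torus factor it is a
straight-line homotopy. The idea of using this homotopy, and of asking
for regularity only near $t=0,1$, comes from Suslin's work on
rationally contractible presheaves \cite[Section 2]{Sus:03}; see also
\cite[Section 2]{BaFa:17}. Lemma \ref{lem.fibers} is a form of the
classical description of rational equivalence by families over $\PP^1$
\cite[Section 1.6]{Ful:98}, and Lemma \ref{lem.kfibers} is its standard
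counterpart for sheaves.

\section{Background on Affine Toric Varieties}

\subsection{Notation}
Fix an arbitrary field $k$. Schemes are of finite type over $k$, a
variety is an integral scheme, and $\pt=\Spec k$. The coordinate on
$\A^1\subset\PP^1$ is $t$.

Let $N$ and $M$ be dual lattices of rank $n$, and let
$\sigma\subset N_\RR$ be a strongly convex rational polyhedral cone.
Its \textbf{affine toric variety} is
\[
X(\sigma)=\Spec R,\qquad R=\bigoplus_{m\in\sigma^\vee\cap M}k\,\chi^m .
\]
The \textbf{distinguished point} $\gamma\colon\pt\to X(\sigma)$ is the
point at which $\chi^m$ takes the value $1$ for $m\in\sigma^\perp$ and
the value $0$ for all other $m\in\sigma^\vee\cap M$.

\subsection{Contraction to the distinguished point}

\begin{lem}\label{lem.contract}
Let $X=X(\sigma)$. There are an open set $\Omega\subset X\times\A^1$
containing $X\times\{0,1\}$ and a morphism $H\colon\Omega\to X$ such
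that $H(-,1)=\id_X$ and $H(-,0)$ is the constant map to $\gamma$.
\end{lem}

\begin{proof}
Let $v\in N$ be the sum of the primitive ray generators of $\sigma$.
For $m\in\sigma^\vee$ we have $\langle m,v\rangle\geq0$, with equality
exactly when $m\in\sigma^\perp$. The sublattice $\sigma^\perp\cap M$ is
saturated, so a basis $m_1,\dots,m_r$ of it extends to a basis
$m_1,\dots,m_n$ of $M$. Put $z_i=\chi^{m_i}$, and note that
$z_1,\dots,z_r$ are units of $R$.

The polynomial $g=\prod_{i\leq r}(1-t+tz_i)\in R[t]$ specializes to a
unit at $t=0$ and at $t=1$, so $\Omega=\Spec R[t,g^{-1}]$ contains
$X\times\{0,1\}$. For $m=\sum a_im_i\in\sigma^\vee\cap M$, set
\[
H^*\chi^m=t^{\langle m,v\rangle}\prod_{i\leq r}(1-t+tz_i)^{a_i}\prod_{i>r}z_i^{a_i}.
\]
The last product is a unit of $R$ times $\chi^m$, so the right side
lies in $R[t,g^{-1}]$. The formula takes sums in $m$ to products, and
hence defines a morphism $H\colon\Omega\to X$. At $t=1$ it gives
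$\chi^m$. At $t=0$ it gives $0$ unless $m\in\sigma^\perp$, in which
case $a_i=0$ for $i>r$ and it gives $1$.
\end{proof}

\begin{exa}\label{exa.quadric}
If $\sigma\subset\RR^3$ is generated by $(1,0,0)$ and $(1,2,0)$, then
$X(\sigma)=\{xy=w^2\}\times\GG_m$, and
$H(x,y,w,z;t)=(t^2x,\,t^2y,\,t^2w,\,1-t+tz)$ on the open set where
$1-t+tz\neq0$.
\end{exa}

\begin{rem}
When $r>0$, no contraction is defined on all of $X\times\A^1$, since
$H^*z_1$ would be a unit of $R[t]$ and thus independent of $t$. This
is why the cone theorem of \cite{EdRi:20} leaves a torus to be handled
by other means.
\end{rem}

\section{Chow Cohomology and Rational Equivalence}

\subsection{Operational classes}
Write $A_p(Y)$ for the Chow group of $p$-dimensional cycles on $Y$. A
\textbf{Chow cohomology class} $c\in A^j_{\op}(X)$ assigns to each
morphism $f\colon Y\to X$ homomorphisms
$c_f\colon A_p(Y)\to A_{p-j}(Y)$. These must commute with proper
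pushforward, flat pullback and refined Gysin maps
\cite[Definitions 17.1 and 17.3]{Ful:98}. In particular, for
$h\colon Y'\to Y$ we have
\begin{align}
c_f\circ h_*&=h_*\circ c_{fh} &&\text{if $h$ is a closed embedding,}\label{eq.push}\\
h^*\circ c_f&=c_{fh}\circ h^* &&\text{if $h$ is flat or a regular embedding.}\label{eq.pull}
\end{align}
As usual, flat morphisms are taken to have a relative dimension.
Multiplication by an integer is a class of degree $0$.

The only regular embeddings we need are inclusions $i\colon D\to Y$ of
divisors cut out by a single global nonzerodivisor $s$. For these, the
Gysin map is given on a subvariety $Z\subset Y$ by
\cite[Sections 2.3 and 2.6]{Ful:98}
\begin{equation}\label{eq.gysin}
i^*[Z]=\begin{cases}[\divi(s|_Z)]&\text{if }Z\not\subset D,\\ 0&\text{if }Z\subset D.\end{cases}
\end{equation}

\subsection{The two fibers of a cycle}

\begin{lem}\label{lem.fibers}
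Let $V$ be a variety and let $W\subset V\times\A^1$ be an open set
containing $V\times\{0,1\}$. Let $i_0,i_1\colon V\to W$ be the
inclusions of the divisors $t=0$ and $t=1$. Then $i_0^*=i_1^*$ as maps
$A_*(W)\to A_{*-1}(V)$.
\end{lem}

\begin{proof}
Let $Z\subset W$ be a subvariety. If $Z$ lies in one of the two
divisors then it misses the other, and $i_0^*[Z]=i_1^*[Z]=0$.
Otherwise, consider the rational function $t/(t-1)$ on the closure
$\overline Z$ of $Z$ in $V\times\PP^1$. It is a unit away from $t=0$
and $t=1$, and both of these fibers of $\overline Z$ lie in
$\overline Z\cap W=Z$. By \eqref{eq.gysin}, the projection
$V\times\PP^1\to V$ pushes its divisor forward to $i_0^*[Z]-i_1^*[Z]$.
This class is zero because proper pushforward preserves rational
equivalence \cite[Theorem 1.4]{Ful:98}.
\end{proof}

\section{Chow Cohomology of Affine Toric Varieties}

\begin{thm}[Edidin--Richey]\label{thm.chow}
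Let $X=X(\sigma)$ be an affine toric variety. Then $A^0_{\op}(X)=\ZZ$
and $A^j_{\op}(X)=0$ for $j>0$.
\end{thm}

\begin{proof}
Let $c\in A^j_{\op}(X)$. Since $A_*(\pt)=\ZZ\cdot[\pt]$, we have
$c_\gamma[\pt]=d\,[\pt]$ for a unique integer $d$, and $d=0$ if $j>0$.
We show that every operator $c_f\colon A_*(Y)\to A_*(Y)$ is
multiplication by $d$. The group $A_*(Y)$ is generated by classes of
subvarieties. By \eqref{eq.push}, it therefore suffices to prove that
$c_f[V]=d\,[V]$ for every morphism $f\colon V\to X$ from a variety.

Take $\Omega$ and $H$ from Lemma \ref{lem.contract}, and put
\[
W=(f\times\id)^{-1}(\Omega)\subset V\times\A^1,\qquad
F=H\circ(f\times\id)\colon W\to X.
\]
Then $W$ is a variety containing $V\times\{0,1\}$, and
$i_0^*[W]=i_1^*[W]=[V]$. Moreover $Fi_1=f$ and $Fi_0=\gamma q$, where
$q\colon V\to\pt$ is the structure map. This map is flat, with
$q^*[\pt]=[V]$. Hence
\begin{equation}\label{eq.main}
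c_f[V]\;=\;i_1^*\,c_F[W]\;=\;i_0^*\,c_F[W]\;=\;c_{\gamma q}[V]\;=\;q^*c_\gamma[\pt]\;=\;d\,[V].
\end{equation}
The second equality is Lemma \ref{lem.fibers}. The first, third and
fourth are \eqref{eq.pull} for $i_1$, $i_0$ and $q$ respectively.

Thus every class is multiplication by an integer. Distinct integers
give distinct classes, because they act differently on $A_*(\pt)$.
\end{proof}

The only property of $X$ used above is the conclusion of Lemma
\ref{lem.contract}, and this passes to neighborhoods of $\gamma$.

\begin{thm}\label{thm.open}
If $U\subset X(\sigma)$ is an open set containing $\gamma$, then
$A^*_{\op}(U)=\ZZ$.
\end{thm}

\begin{proof}
The open set $\Omega_U=H^{-1}(U)\cap(U\times\A^1)$ contains
$U\times\{1\}$ because $H(-,1)$ is the identity, and contains
$U\times\{0\}$ because $\gamma\in U$. The proof of Theorem
\ref{thm.chow} applies with $H\colon\Omega_U\to U$ in place of
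$H\colon\Omega\to X$.
\end{proof}

\begin{exa}
The conclusion fails for general open sets. Let $U$ be the smooth
locus of the variety of Example \ref{exa.quadric}. Its divisor class
group is $\ZZ/2$, so it has a line bundle $L$ with
$c_1(L)\cap[U]\neq0$. Hence $A^1_{\op}(U)\neq0$.
\end{exa}

\section{Operational $K$-theory}

\subsection{Notation and background}
As in \cite{AnPa:15}, schemes in this section are separated. Let
$K_0(Y)$ be the Grothendieck group of coherent sheaves on $Y$. By
d\'evissage it is generated by the classes $[\mc O_V]$ of subvarieties
$V\subset Y$ \cite[Section 2]{AnPa:15}. A class $c$ in the
\textbf{operational $K$-theory} ring $\op K^0(X)$ assigns to each
$f\colon Y\to X$ an endomorphism $c_f$ of $K_0(Y)$, and the defining
compatibilities \cite[Section 4]{AnPa:15} include \eqref{eq.push} and
\eqref{eq.pull}.

The Gysin map of a regular embedding is now the alternating sum of Tor
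sheaves. For a divisor $i\colon D\to Y$ cut out by a global
nonzerodivisor $s$, this reads
\begin{equation}\label{eq.kgysin}
i^*[\mc F]=[\coker(s\colon\mc F\to\mc F)]-[\ker(s\colon\mc F\to\mc F)].
\end{equation}
The case $U=X(\sigma)$ of the next theorem is due to Edidin and Richey.

\begin{thm}\label{thm.k}
If $U\subset X(\sigma)$ is an open set containing $\gamma$, then
$\op K^0(U)=\ZZ$. In particular, $\op K^0(X(\sigma))=\ZZ$.
\end{thm}

\subsection{The two fibers of a coherent sheaf}

\begin{lem}\label{lem.kfibers}
For $V$ and $W$ as in Lemma \ref{lem.fibers}, we have $i_0^*=i_1^*$ as
maps $K_0(W)\to K_0(V)$.
\end{lem}

\begin{proof}
A coherent sheaf $\mc F$ on the open set $W$ extends to a coherent
sheaf $\mc G$ on $V\times\PP^1$ \cite[Exercise II.5.15]{Har:77}. For
$a\in\{0,1\}$, regard $t-a$ as a section of $\mc O_{\PP^1}(1)$. It
gives a map $\mc G(-1)\to\mc G$ whose kernel and cokernel are sheaves
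on $V\times\{a\}\subset W$. Over $W$ this map is multiplication by
$t-a$ on $\mc F$. Pushing forward along $\pi\colon V\times\PP^1\to V$
and using \eqref{eq.kgysin}, we get
\[
i_a^*[\mc F]=\pi_*\bigl([\mc G]-[\mc G(-1)]\bigr).
\]
The right side does not depend on $a$.
\end{proof}

\subsection{Completion of the proof}
Let $c\in\op K^0(U)$. Since $K_0(\pt)=\ZZ\cdot[\mc O_\pt]$, we can
write $c_\gamma[\mc O_\pt]=d\,[\mc O_\pt]$. Given a morphism
$f\colon V\to U$ from a variety, form $W$, $F$ and $q$ as in the proof
of Theorem \ref{thm.chow}, starting from $H\colon\Omega_U\to U$. We
have $q^*[\mc O_\pt]=[\mc O_V]$, and
$i_0^*[\mc O_W]=i_1^*[\mc O_W]=[\mc O_V]$ by \eqref{eq.kgysin}. As in
\eqref{eq.main}, Lemma \ref{lem.kfibers} and \eqref{eq.pull} give
\[
c_f[\mc O_V]=i_1^*\,c_F[\mc O_W]=i_0^*\,c_F[\mc O_W]
=c_{\gamma q}[\mc O_V]=q^*c_\gamma[\mc O_\pt]=d\,[\mc O_V].
\]
By d\'evissage and \eqref{eq.push}, the class $c$ is multiplication by
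$d$. Distinct integers act differently on $K_0(\pt)$, so
$\op K^0(U)=\ZZ$. This proves Theorem \ref{thm.k}. \qed

\end{document}
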